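# Local finiteness of quasiminimal sets holds exactly in dimensions at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labourie and Teplitskaya proved that a quasiminimal set of codimension one in $\mathbb R^2$ or $\mathbb R^3$ separates a locally finite family of local John domains, and asked whether local finiteness holds in higher dimensions. We answer this in every dimension. Both conclusions hold in $\mathbb R^4$, and both fail in $\mathbb R^N$ for every $N\ge5$. In our examples, infinitely many complementary components share a boundary set of dimension arbitrarily close to $N-1$, and one component has a cusp. In $\mathbb R^5$ we also find the sharp summability exponent for the perimeters of the components.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open and put $n=N-1$. Let $K\subset\Omega$ be relatively closed, with locally finite $\mathcal H^n$ measure. Assume that $K$ is *coral*, meaning that it has positive measure in every ball centred on it.

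A *topological competitor* for $K$ in a ball $B\Subset\Omega$ is a relatively closed set $F$ with $F\setminus B=K\setminus B$, such that any two points of $\Omega\setminus(B\cup K)$ separated by $K$ are also separated by $F$. The set $K$ is *$M$-quasiminimal* if
$$\mathcal H^n(K\setminus F)\le M\,\mathcal H^n(F\setminus K)$$
for all such $F$ and all balls $B\Subset\Omega$ centred on $K$. These sets are the local minimizers of surface energies comparable to $\mathcal H^n$ [LT, Remark 2.3]. By a *component* we mean a component of $\Omega\setminus K$.

### Previous results

For perimeter-minimizing partitions, local finiteness holds in all dimensions, by work of Massari, Tamanini and Congedo [MT, TC]; see also [MNR]. These proofs use conical blow-ups, which quasiminimal sets need not have.

David and Semmes [DS] characterized quasiminimal boundaries between two phases by Ahlfors regularity and the John condition. David and Pourmohammad [DP] treated finitely many phases, with constants depending on their number.

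Without an a priori bound on the number of phases, the best result is due to Labourie and Teplitskaya [LT]. For $N=2,3$ they proved that the components form a uniformly locally finite family of local John domains. They also proved a converse in every dimension. They left local finiteness open for $N\ge4$.

### New results

**Theorem 1.** *Let $N=4$ and let $K$ be $M$-quasiminimal in $\Omega$. There is $C=C(M)$ such that:*

*(a) if $x\in K$ and $B(x,r)\subset\Omega$, then $B(x,r/2)$ meets at most $C$ components;*

*(b) from every $z\in\Omega\setminus K$ starts a $1$-Lipschitz path $\gamma$ in $\Omega\setminus K$ with $\operatorname{dist}(\gamma(t),K)\ge t/C$ for $0\le t<\operatorname{dist}(z,\partial\Omega)$.*

Property (b) is the local John condition of [LT, Theorem 6.2]. Our main result is that four is the last dimension in which either property holds.

**Theorem 2.** *For every $N\ge5$ and $\varepsilon>0$ there are $M$ and an $M$-quasiminimal set $K$ in $\Omega=\mathbb R^N$ such that:*

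*(a) infinitely many components contain in their boundaries one and the same set of Hausdorff dimension greater than $N-1-\varepsilon$;*

*(b) some component $V_*$ has a cusp: $0\in\partial V_*$ and, for some $C$,*
$$V_*\subset\{x_1>0,\ |(x_2,\dots,x_5)|\le C\min(x_1^2,1)\}.$$

By (b), the John condition fails with every constant in every neighbourhood of $0$. One cannot take dimension $N-1$ in (a), by [LT, Proposition 7.3]. The examples are also quasiminimal in Almgren's sense (Section 5).

The last theorem says what survives in high dimensions.

**Theorem 3.** *Let $N\ge5$ and $q>q_N:=\dfrac{n+\sqrt{n(n-4)}}{2(n-1)}$. If $K$ is $M$-quasiminimal with components $V_j$, $x\in K$ and $B(x,r)\subset\Omega$, then*
$$\sum_j\Big(r^{-n}\,\mathcal H^n\big(\partial V_j\cap B(x,r/2)\big)\Big)^q\le C(N,M,q).\tag{1}$$
*For $N=5$ this is sharp: the sum can be infinite for $q=q_5=2/3$.*

We do not know whether $q_N$ is sharp for $N\ge6$.

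### The ideas

For the positive results we use the bootstrap of [LT], with the isoperimetric inequality applied on spheres instead of balls. This gains one dimension.

For the counterexample, note that a long thin tube inside a single phase is not quasiminimal, since one can cut its ends and erase its wall. We therefore cover the tube with short sleeves, all in different phases. Merging the tube with one phase then erases only one sleeve's worth of wall. Each sleeve must itself be connected to infinity by a thin tube, which needs sleeves in turn. In $\mathbb R^5$ this recursion closes. Section 3 turns any suitable combinatorial network into a quasiminimal set, and Section 4 gives an explicit network.

## 2. The positive results

In this section $N\ge3$, $K$ is $M$-quasiminimal with components $V_j$, and $\Gamma_{ij}=\Omega\cap\partial V_i\cap\partial V_j$ for $i\ne j$. Constants depend on $N$, $M$ and the exponents in use. We use the following facts from [LT], valid in every dimension. In them, $B=B(x,r)\subset\Omega$ and $x\in K$.

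**(F1)** (Proposition 3.6, Remark 3.5.) We have $C^{-1}r^n\le\mathcal H^n(K\cap B)\le Cr^n$ and $|V_j\cap B|^{n/N}\le C\mathcal H^n(\partial V_j\cap B)$.

**(F2)** (Proposition 4.2.) Almost every point of $K$ lies on the boundary of exactly two components.

**(F3)** (Merging, Remark 4.5.) If $B\Subset\Omega$, $J$ is a set of indices and $i\notin J$, then
$$\sum_{j\ne j'\in J\cup\{i\}}\mathcal H^n(\Gamma_{jj'}\cap B)\le C\sum_{j\in J}\mathcal H^n(V_j\cap\partial B).$$

**(F4)** (Lemma 5.6.) If $I$ has at most $k\ge1$ elements and some $V_j$ with $j\notin I$ meets $B(x,r/2)$, then $\sum_{j\notin I}|V_j\cap B|\ge C^{-1}k^{-N}r^N$.

**(F5)** (Lemma 3.11, Corollary 3.13.) There is $\varepsilon_0\in(0,1/100)$ with the following properties. For $y\in K$ and $B(y,t)\subset\Omega$, call $(y,t)$ *flat* if $K\cap B(y,t)$ lies within $\varepsilon_0t$ of a hyperplane through $y$. The two parts of $B(y,t)$ outside this slab then lie in different components. Moreover, if $B(x,2r)\subset\Omega$,
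$$\int_{K\cap B}\int_0^r\mathbf 1_{\{(y,t)\text{ not flat}\}}\,\frac{dt}t\,d\mathcal H^n(y)\le Cr^n.$$

**(F6)** (Proposition 6.5.) If $B(x,2r)\subset\Omega$ and $B$ meets at most $m$ components, then every open $Z\subset V_j\cap B$ satisfies $|Z|^{n/N}\le C(m)\,\mathcal H^n(V_j\cap\partial Z)$. That proposition is stated for $N\le3$, but its proof uses this restriction only to bound $m$.

### 2.1. Improving the summability

Call $\beta\ge1$ *good* if (1) holds with $q=1/\beta$ for all $M$-quasiminimal sets and all $x,r$ as in Theorem 3. By (F1) and (F2), the exponent $1$ is good.

**Lemma 4.** *Let $\beta$ be good. Put $\alpha=\frac{n\beta}{n-1}$ and $\Phi(\beta)=\alpha+\alpha^{-1}-1$. Then every $\beta'\in[1,\Phi(\beta))$ is good.*

*Proof.* Normalize so that $0\in K$ and $B_1\subset\Omega$, where $B_t=B(0,t)$. Set
$$p_j(t)=\mathcal H^n(\partial V_j\cap B_t),\qquad a_j(t)=\mathcal H^n(V_j\cap\partial B_t),$$
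and $\tilde a_j(t)=\min\{a_j(t),\mathcal H^n(\partial B_t)-a_j(t)\}$. The isoperimetric inequality on $\partial B_t$ and the coarea inequality [Fe, 2.10.25] give
$$\int_{1/4}^{1/2}\tilde a_j^{(n-1)/n}\,dt\le C\int_{1/4}^{1/2}\mathcal H^{n-1}(\partial V_j\cap\partial B_t)\,dt\le Cp_j(1/2).$$
By Hölder's inequality,
$$\int_{1/4}^{1/2}\sum_j\tilde a_j^{1/\alpha}\,dt\le C\sum_jp_j(1/2)^{1/\beta}\le C.$$
For each $t$, we have $\tilde a_j(t)=a_j(t)$ for all but at most one $j$. So we can fix $t\in(1/4,1/2)$ with $\sum_ja_j(t)^{1/\alpha}\le C$.

For real $k\ge1$ let $I_k=\{j:a_j(t)>k^{-\alpha}\}$. Then
$$\#I_k\le Ck,\qquad\sum_{j\notin I_k}a_j(t)\le Ck^{1-\alpha}.$$
Let $l=k^{1-1/\alpha}$, so that $I_l\subset I_k$. For each $i\in I_l$, apply (F3) to merge all $V_j$ with $j\notin I_k$ into $V_i$. Apply it once more to merge all $V_j$ with $j\notin I_l$ together. These applications account for every interface of every $V_j$ with $j\notin I_k$. Hence, by (F2),
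$$\sum_{j\notin I_k}p_j(t)\le C\big(l\,k^{1-\alpha}+l^{1-\alpha}\big)\le Ck^{1-\Phi(\beta)}.$$
Thus at most $Ck$ indices satisfy $p_j(t)>k^{-\Phi(\beta)}$. Since also $p_j(t)\le C$, we get $\sum_jp_j(1/4)^{1/\beta'}\le C$.

To replace $B_{1/4}$ by $B_{1/2}$, cover $K\cap B_{1/2}$ by boundedly many balls $B(y,1/8)$ with $y\in K\cap B_{1/2}$, and apply the estimate in each $B(y,1/2)$. ∎

We have
$$\Phi(\beta)-\beta=\frac\beta{n-1}+\frac{n-1}{n\beta}-1\ \ge\ \frac2{\sqrt n}-1 .$$
If $N\le4$, the right side is positive, so every $\beta\ge1$ is good. If $N\ge5$, the smaller fixed point of $\Phi$ is $1/q_N>1$, and $\Phi(\beta)>\beta$ on $[1,1/q_N)$. So every exponent in that interval is good. This proves (1).

### 2.2. Proof of Theorem 1(a)

Keep the normalization above and take $\beta=N+2$. The set $I=\{j:p_j(1/2)>k^{-\beta}\}$ has at most $Ck$ elements. By (F1),
$$\sum_{j\notin I}|V_j\cap B_{1/2}|\le C\sum_{j\notin I}p_j(1/2)\le Ck^{-N-1}.$$
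For $k=k(M)$ large, (F4) shows that only components indexed by $I$ meet $B_{1/4}$. Every component meeting $B_{1/2}$ has a boundary point in $K\cap B_{1/2}$, so the covering used above finishes the proof. ∎

### 2.3. Proof of Theorem 1(b)

We follow the method of [DS, Theorem 6.1]. Write $d=\operatorname{dist}(\cdot,K)$.

*Claim.* There are $R\ge10$ and $C$ such that, if $B(z,10R\,d(z))\subset\Omega$, then $z$ can be joined to a point $z'$ with $d(z')=2d(z)$ by a path of length at most $Cd(z)$ on which $d\ge d(z)/C$.

Given the claim, concatenate such paths for as long as its hypothesis holds, and parametrize by arclength. If the process stops, then $d\ge\operatorname{dist}(z,\partial\Omega)/C$ at the last point, and we continue by a constant path. This proves (b).

To prove the claim, normalize $d(z)=1$. Write $B_\rho=B(z,\rho)$ and let $V$ be the component containing $z$. Given $\eta>0$, (F5) provides $t\in[t_0,1]$, with $t_0=t_0(M,R,\eta)>0$, such that
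$$G=\{y\in K\cap B_{2R}:(y,t)\text{ is not flat}\}$$
has measure at most $\eta$. Let $U\subset V$ be the connected component of $\{d>3\varepsilon_0t\}\cap B_{3R}$ containing $z$. If $d=2$ somewhere in $U$, a chain of boundedly many balls of radius $\varepsilon_0t$ centred in $U$ gives the required path. So suppose that $d<2$ on $U$.

Let $X=\{x\in V\cap B_R: t/10\le\operatorname{dist}(x,U)\le t/5\}$. Each $x\in X$ has $d(x)<t/4$. We show that $K\cap B(x,t/2)\subset G$.

Suppose instead that $(y,t)$ is flat and $|y-x|<t/2$. Pick $x'\in U\cap B(y,3t/4)$. Since $K$ separates the two sides of the slab, points of the slab in $B(y,3t/4)$ have $d\le2\varepsilon_0t$. So $x'$ lies outside the slab, say above it. Moving $x'$ upwards, we see that $U$ contains all points of $B(y,9t/10)$ at height greater than $4\varepsilon_0t$. The point $x\in V$ is not below the slab. Hence $\operatorname{dist}(x,U)\le5\varepsilon_0t<t/10$, a contradiction.

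By (F1) and Fubini's theorem, $|X|\le C\eta t$. By the coarea formula, there is $\tau\in(t/10,t/5)$ such that $Z=\{x\in V:\operatorname{dist}(x,U)<\tau\}$ satisfies $\mathcal H^n(V\cap B_R\cap\partial Z)\le C\eta$. Put $f(\rho)=|Z\cap B_\rho|$. Part (a) and (F6) give
$$f^{n/N}\le C\eta+Cf'\quad\text{a.e. on }(1/2,R),$$
with $C$ independent of $R$ and $\eta$. Since $B_{1/2}\subset Z$, a small $\eta$ gives $f(R)\ge R^N/C$. But $Z\subset\{d<3\}$, so (F1) gives $f(R)\le CR^{N-1}$. This is impossible for large $R$. ∎

## 3. From networks to quasiminimal sets in $\mathbb R^5$

### 3.1. Networks

A *cube of level $m\in\mathbb Z$* is a set $Q=4^{-m}(j+[0,1)^4)$ with $j\in\mathbb Z_{\ge0}^4$. Its side is $\ell(Q)=4^{-m}$. Its *parent* $Q^+$ is the cube of level $m-1$ containing it. Let $\mathcal Q$ be a family of cubes closed under taking parents, and define the closed set
$$\Sigma=\bigcap_m\ \bigcup\{\overline Q:Q\in\mathcal Q\text{ of level }m\}\ \subset\ \mathbb R^4=\mathbb R^4\times\{0\}\subset\mathbb R^5 .$$

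Consider a nonempty countable set of *beads*. Each bead $v$ has a cube $Q_v\in\mathcal Q$, a size $\ell_v=\ell(Q_v)$, and two associated beads: its *successor* $v^+$ and its *supplier* $\kappa v$.

Write $u\preceq v$ if $v$ occurs in the sequence $u,u^+,u^{++},\dots$. Two beads have the same *colour* if their sequences meet, and $\chi(v)$ denotes the colour of $v$. A bead is *bare* if $\kappa v=v$.

These data form a *network* with constant $A$ if the following hold.

- **(N1)** For each $Q\in\mathcal Q$, $\ \sum_{Q'\in\mathcal Q,\,Q'\subset Q}\ell(Q')^4\le A\,\ell(Q)^4$.
- **(N2)** Each cube equals $Q_v$ for at most $A$ beads $v$.
- **(N3)** If $u\in\{v^+,\kappa v\}$, then $A^{-1}\le\ell_u/\ell_v\le A$ and $\operatorname{dist}(Q_u,Q_v)\le A\ell_v$.
- **(N4)** Along every sequence of successors, $\ell_v+\operatorname{dist}(0,Q_v)\to\infty$.
- **(N5)** Every $\kappa v$ is bare. If $v$ is not bare, then $\chi(\kappa v)\ne\chi(v)$.
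- **(N6)** For every bead $v$ and every colour $\gamma$,
$$\sum_{u\preceq v,\ \chi(\kappa u)=\gamma}\ell_u^4\le A\,\ell_v^4 .$$

By (N1), $\mathcal H^4(\Sigma)=0$. In this section, constants depend only on $A$.

### 3.2. The set associated with a network

**The graph.** The *nodes* are the beads and the cubes of $\mathcal Q$. For a cube node $x=Q$, put $Q_x=Q$ and $\ell_x=\ell(Q)$. From a bead $v$ issue the edges
$$e_v=[v,v^+],\qquad f_v=[v,\kappa v],\qquad g_v=[v,Q_v],$$
where $f_v$ is omitted, here and below, if $v$ is bare. From a cube $Q$ issues the edge $e_Q=[Q,Q^+]$. By (N4) and (N5), there are no loops or multiple edges.

Give the node $x$ the box $R_x=Q_x\times[\ell_x,2\ell_x)$ in the upper half-space. In the hyperbolic metric, these boxes have bounded diameter. By (N2), a hyperbolic ball of radius $r$ meets the boxes of at most $C(r)$ nodes. By (N3), a straight segment between the boxes of two adjacent nodes has hyperbolic length at most some $\Lambda=\Lambda(A)$. Call two nodes *close* if their boxes are within hyperbolic distance $2\Lambda+2$.

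Fix a small power $\delta$ of $1/4$. Enumerate the nodes and choose successively points $p_x\in R_x\cap\delta\ell_x\mathbb Z^5$. We require $p_x$ to avoid the affine hull of every set of at most three previously chosen points whose nodes are close to $x$. There are at most $C$ such hulls, and each contains at most $\delta^{-2}$ of the $\delta^{-5}$ candidates. So the choice is possible when $\delta=\delta(A)$ is small.

Draw the edges as straight segments. Any four or fewer pairwise close nodes are affinely independent, so the graph is embedded. The use of lattice points also gives the following property.

> **(FC)** For each $r$, the part of the graph within hyperbolic distance $r$ of $p_x$, with its sizes and its types of nodes and edges, has only finitely many possible forms after translation by $-p_x$ and division by $\ell_x$. The list of forms depends only on $A$ and $r$.

**Thickening.** For a node $x$ and an edge $e$ issuing from $x$, define the Euclidean balls and tubes
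$$B_x^t=B(p_x,ta\ell_x),\qquad T_e^t=\{\operatorname{dist}(\cdot,e)<tb\ell_x\}.$$
By (FC), we can choose $a<1/10$ small, and then $b$ much smaller, so that the following hold.

- All $B_x^3$ and $T_e^3$ lie within hyperbolic distance $1$ of $p_x$ and $e$ respectively.
- The closed balls $\overline{B_x^3}$ are disjoint, and $\overline{B_x^3}$ meets $\overline{T_e^3}$ only if $x$ is an endpoint of $e$. The rounded end of $T_e^3$ at $x$ then lies in $B_x^{1/2}$.
- Two distinct closed tubes $\overline{T_e^3}$ and $\overline{T_{e'}^3}$ meet only if $e$ and $e'$ have a common endpoint $x$, and then only inside $B_x^{1/2}$.

For a bead $v$, put $U_v=B_v^2\cup T_{e_v}^2\cup T_{f_v}^2$. We define three kinds of open *regions*, with all unions taken over beads:

- the *core* $D_v=B_v^1\cup T_{e_v}^1$, of colour $\chi(v)$;
- the *sleeve* $S_v=U_v\setminus\big(\bigcup_u\overline{D_u}\cup\bigcup_{u\ne v}\overline{B_u^2}\big)$, of colour $\chi(\kappa v)$;
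- the *exterior* $E=\mathbb R^5\setminus\overline{\bigcup_vU_v}$, of a new colour $0$.

Distinct sleeves are disjoint, and two cores meet only if they have the same colour. So regions of different colours are disjoint. The regions form a locally finite family in $\mathbb R^5\setminus\Sigma$, and their closures cover this set.

Let $K_0$ be the set of points of $\mathbb R^5\setminus\Sigma$ that lie in the closures of two regions of different colours. Define
$$K=\overline{K_0}\subset K_0\cup\Sigma .$$

The colours define a locally constant function $\chi$ on $\mathbb R^5\setminus(K\cup\Sigma)$. It stays locally constant when extended by $0$ to $\Sigma\setminus K$. Indeed, a small ball centred there remains connected after removing $\Sigma$, and it meets the lower half-space.

The cores of a given colour $\gamma$ have connected union. They therefore lie in one component $V_\gamma$ of $\mathbb R^5\setminus K$, and **different colours give different components**.

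**Proposition 5.** *The set $K$ is $M(A)$-quasiminimal in $\mathbb R^5$.*

### 3.3. Pieces

We use three further kinds of open sets.

- The *link* is $L_v=T_{f_v}^2\setminus\overline{B_v^2}$ if $v$ is not bare, and $L_v=B_v^2$ if $v$ is bare. It meets both $S_v$ and $D_{\kappa v}$. Since $\kappa v$ is bare, it meets only regions of colour $\chi(\kappa v)$.
- The *corridor* of a cube is $D_Q=T_{e_Q}^1\subset E$. It meets $D_{Q^+}$.
- The *collar* is $O_v=E\cap(B_v^3\cup T_{e_v}^3\cup T_{f_v}^3\cup T_{g_v}^3)$. It meets $D_{Q_v}$.

Cores, sleeves, links, corridors and collars are called *pieces*. Each piece $P$ is disjoint from $K$ and has a single colour $\chi(P)$. Let $\ell_P$ be the size of the node indexing it.

Every piece is a connected Lipschitz domain. For the Lipschitz property, note that at most two of the bounding spheres and cylinders meet at any point. They meet transversally, because the cylinder's axis passes through the sphere's centre and its radius is smaller.

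Connectedness is clear except for sleeves and collars. Each of these consists of a spherical shell with finitely many disjoint radial holes, which is connected, and of solid or hollow tubes attached to its outer sphere.

By (FC), pieces and overlapping pairs of pieces have finitely many shapes up to translation and scaling. In particular, each piece meets at most $C$ others, all of comparable size, and
$$\mathcal H^4(\partial P)\le C\ell_P^4,\qquad |P\cap P'|\ge\ell_P^5/C\ \text{ whenever }P\cap P'\ne\emptyset .\tag{2}$$

**Lemma 6.** *Every point of $K_0$ lies in $\partial S_v\cap\partial P$ for some bead $v$ and some piece $P$ with $\chi(P)\neq\chi(S_v)$. Here $P$ is a sleeve, a collar, or a core $D_u$ with $u=v$ or $u^+=v$.*

*Proof.* Cores of different colours have disjoint closures, and these closures miss $\overline E$. So one of the two regions at the point is a sleeve $S_v$. If the other is $E$, take $P=O_v$, which coincides with $E$ near $\overline{U_v}$.

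Finally, if $u\ne v$ and $u^+\ne v$, then $\overline{D_u}$ can meet $\overline{U_v}$ only inside the balls $B_x^2$ at the far endpoints $x$ of $e_v$ and $f_v$. These balls miss $\overline{S_v}$. ∎

By Lemma 6, (2), (N1) and (N2), the set $K$ has locally finite measure. Every ball centred on $K$ contains open sets of two different colours, which $K$ separates. Projecting along a direction joining them shows that $K$ has positive measure in the ball. So $K$ is coral.

### 3.4. Proof of Proposition 5

Let $F$ be a topological competitor in a ball $B$. We may assume $h:=\mathcal H^4(F\setminus K)<\infty$. Put $h(P)=\mathcal H^4(F\cap P)$. The pieces miss $K$ and have bounded overlap, so
$$\sum_Ph(P)\le Ch.\tag{3}$$

Let $W$ be a component of $\mathbb R^5\setminus F$. By the definition of a competitor, $\chi$ is constant on $W\setminus B$. Define $\lambda$ on $W$ to be this constant, or $0$ if $W\subset B$. Then $\lambda$ is locally constant off $F$, and $\lambda=\chi$ outside $B\cup K$.

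**Step 1: a dominant colour in each piece.** Let $\lambda(P)$ be a value of $\lambda$ that occupies the largest volume in $P$. We claim that
$$|\{x\in P\setminus F:\lambda(x)\ne\lambda(P)\}|\le C\ell_P\,h(P),\tag{4}$$
$$\mathcal H^4(\{x\in\partial P\setminus F:\lambda(x)\ne\lambda(P)\})\le C\,h(P).\tag{5}$$

Any union of level sets of $\lambda$ has its boundary in $F$. Its perimeter in $P$ is therefore at most $h(P)$ [AFP, Proposition 4.4].

If no value occupies half of $P$, some union of level sets occupies between a quarter and three quarters of $P$. The relative isoperimetric inequality then gives $h(P)\ge\ell_P^4/C$, and both claims are trivial.

Otherwise, the set in (4) occupies at most half of $P$. The relative isoperimetric inequality gives (4). The $BV$ trace inequality [AFP, Theorem 3.87] for the indicator of this set then gives (5), since its trace equals $1$ on the set in (5). The constants are uniform because there are finitely many shapes.

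Call a family of pieces or beads *controlled* if the fourth powers of their sizes sum to at most $Ch$. Call a piece $P$

- *broken* if it meets a piece $P'$ with $\lambda(P')\ne\lambda(P)$;
- *wrong* if $\lambda(P)\ne\chi(P)$.

For a broken $P$, (2) and (4) give $\ell_P^4\le C(h(P)+h(P'))$. By (3), **the broken pieces are controlled**. Note that a piece disjoint from $B$ is never wrong.

**Step 2: collars.** If $D_Q$ is wrong, then $D_{Q'}$ is broken for some $Q'\supset Q$, because corridors of large cubes miss $B$. By (N1), the wrong corridors are controlled.

If $O_v$ is wrong, then either $O_v$ is broken or $D_{Q_v}$ is wrong. By (N2), **the wrong collars are controlled**.

**Step 3: cores.** Let $\mathcal W$ be the set of beads $u$ such that $D_u$ is wrong and
$$\chi(\kappa u)\in\{\chi(u),\lambda(D_u)\}.$$
For $u\in\mathcal W$, let $v$ be the first bead in $u,u^+,\dots$ with $\lambda(D_{v^+})\ne\lambda(D_v)$. It exists because, by (N4), the cores in this sequence eventually miss $B$.

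Then $D_v$ is broken, $u\preceq v$, and $\chi(\kappa u)\in\{\chi(v),\lambda(D_v)\}$. Apply (N6) to these two colours and sum over the beads $v$ with $D_v$ broken. This shows that **$\mathcal W$ is controlled**.

**Step 4: sleeves.** Suppose that $S_v$ is wrong. Then $S_v$ or $L_v$ is broken, or else $D_{\kappa v}$ is wrong. In the last case $\kappa v\in\mathcal W$, because $\kappa v$ is bare. By (N2) and (N3), the map $\kappa$ is boundedly many-to-one and changes sizes by a bounded factor. Hence **the wrong sleeves are controlled**.

**Step 5: conclusion.** By (3) and (5), outside a set of measure $Ch$, every $x\in K_0\setminus F$ satisfies $\lambda(x)=\lambda(P)$ for all pieces $P$ with $x\in\partial P$. For such an $x$, take $S_v$ and $P$ from Lemma 6. Then $\lambda(S_v)=\lambda(P)$, so at least one of these two pieces is wrong.

If $x$ is not on the boundary of a wrong sleeve or a wrong collar, it follows that $P=D_u$, with $u=v$ or $u^+=v$, and that
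$$\lambda(D_u)=\chi(\kappa v)\ne\chi(v).$$
Then either $D_u$ is broken, or $\lambda(D_v)=\chi(\kappa v)$ and so $v\in\mathcal W$.

In all cases, $x$ lies on the boundary of a broken piece, a wrong collar, a wrong sleeve, or a sleeve $S_v$ with $v\in\mathcal W$. These families are controlled. By (2) and $\mathcal H^4(\Sigma)=0$, we obtain $\mathcal H^4(K\setminus F)\le Ch$. ∎

## 4. A network with infinitely many colours at a point

### 4.1. The cubes

Write points of $\mathbb R^4$ as $(y,z)\in\mathbb R^2\times\mathbb R^2$, and let $(y_Q,z_Q)$ be the lower corner of a cube $Q$. The *digit* of $t\ge0$ at place $r\in\mathbb Z$ is $\lfloor4^rt\rfloor\bmod4$. For $Q$ of level $m$, let $d_1(Q)$ and $d_2(Q)$ be the digits at place $m$ of the two coordinates of $y_Q$.

A place is *marked* for $y$ if both coordinates of $y$ have digit $3$ there. Fix an integer $p\ge2$. Let $\mathcal Q$ consist of the cubes $Q$ for which $y_Q$ does not have $p$ consecutive marked places.

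This family is closed under taking parents. Among the subcubes $p$ levels below any cube, a proportion at least $16^{-p}$ is excluded. Summing a geometric series gives (N1).

Let $Y$ be the self-similar set of sums $\sum_{r\ge1}4^{-r}\xi_r$, where $\xi_r\in\{0,1,2,3\}^2$ and $\xi_r=0$ whenever $p$ divides $r$. Then $\Sigma\supset Y\times[0,\infty)^2$, so
$$\dim_H\Sigma\ge4-2/p.\tag{6}$$

### 4.2. Wires

A *word* is a finite, possibly empty, string $w$ in the alphabet $\{0,1,2,3\}$. Its length is $|w|$. A *wire* is a triple $\omega=(Q,i,w)$, where $Q\in\mathcal Q$, $i\in\{0,1,2\}$ and $w$ is a word. It is a *trunk* if $i=0$ and a *feeder* otherwise. Its successor is
$$(Q,i,w)^+=\begin{cases}(Q^+,\,i,\,d_i(Q)w)&\text{if }i\in\{1,2\}\text{ and }d_{3-i}(Q)=0,\\[2pt](Q^+,\,0,\,w)&\text{otherwise.}\end{cases}\tag{7}$$
Here $d_i(Q)w$ is $w$ with one letter prefixed. Define $\preceq$ for wires as for beads, and give each wire the weight
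$$\mu(Q,i,w)=\big(\ell(Q)\,2^{-|w|}\big)^4.$$

**Lemma 7.** *For every wire $\omega$ and every $k\ge0$, the wires $\omega'\preceq\omega$ whose word has length $k$ have total weight at most $C\mu(\omega)$.*

*Proof.* First let $\omega=(Q,i,w)$ be a feeder. Its immediate predecessors are feeders $(Q',i,w')$ with $(Q')^+=Q$, $d_{3-i}(Q')=0$ and $w=d_i(Q')w'$. These conditions determine $y_{Q'}$ and $w'$, and leave $16$ choices for $z_{Q'}$. Each predecessor has weight $4^{-4}2^4\mu(\omega)=\mu(\omega)/16$. By induction, the lemma holds for feeders with $C=1$.

Now let $\omega=(Q,0,w)$. The wires $\omega'\preceq\omega$ with word length $|w|$ have the form $(Q',i,w)$ with $Q'\subset Q$. By (N1), their total weight is at most $C\mu(\omega)$. Every other $\omega'\preceq\omega$ precedes a feeder among these, so the first case applies. ∎

### 4.3. Beads

Fix a bijection $\sigma:\{0,1,2,3\}\to\{0,1\}^2$, and define Lebesgue's Z-order map
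$$\zeta(w_1\cdots w_k)=\sum_{j=1}^k2^{-j}\sigma(w_j).$$
It maps the words of length $k$ bijectively onto $2^{-k}\mathbb Z^2\cap[0,1)^2$. It satisfies $\zeta(dw)=\frac12(\sigma(d)+\zeta(w))$. The wire $\omega=(Q,i,w)$ starts at the point $(y(\omega),z(\omega))\in Q$, where
$$y(\omega)=y_Q+\tfrac14\ell(Q)(1,1),\qquad z(\omega)=z_Q+\ell(Q)\zeta(w).$$

Let $m$ be the level of $Q$, let $k=|w|$, and put
$$s=m+1+\lfloor k/2\rfloor,\qquad\text{so that}\qquad \tfrac14\,\ell(Q)2^{-k}\le4^{-s}\le\tfrac12\,\ell(Q)2^{-k}.\tag{8}$$

Walk from $y(\omega)$ to $y(\omega^+)$ in steps of length $4^{-s}$. First move parallel to the first axis (*leg 1*), and then parallel to the second axis (*leg 2*). Let $y^0,\dots,y^J\in4^{-s}\mathbb Z^2$ be the points visited. Each leg has length between $4^{-m-1}$ and $4^{1-m}$, so
$$4^{\lfloor k/2\rfloor}\le J\le32\cdot4^{\lfloor k/2\rfloor}.\tag{9}$$
We will repeatedly use the following observation.

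> $(\ast)$ On each leg, the constant coordinate has last nonzero digit $1$. This digit is at place $g=m+1$ on leg 1, and at place $g=m$ on leg 2.

Put $z^j=(1-j/J)\,z(\omega)+(j/J)\,z(\omega^+)$. All the points $(y^j,z^j)$ lie in $Q^+$.

The beads of $\omega$ are the pairs $v=(\omega,j)$ with $0\le j<J$. The *direction* $\iota(v)\in\{1,2\}$ is the leg containing the step from $y^j$ to $y^{j+1}$. We define:

- $Q_v$ is the cube of level $s$ containing $(y^j,z^j)$;
- $v^+=(\omega,j+1)$ if $j<J-1$, and $v^+=(\omega^+,0)$ if $j=J-1$;
- $\kappa v=v$ if $k\le2$, and $\kappa v$ is the first bead of the feeder $(Q_v,\iota(v),\emptyset)$ if $k\ge3$.

We must check that $Q_v\in\mathcal Q$. Since $y_{Q_v}=y^j$, it suffices to show that every place marked for $y^j$ is marked for $y_Q$. At places $r<m$, the two points have the same digits. By $(\ast)$, no place $r>m$ is marked for $y^j$, and neither is place $m$ on leg 2. On leg 1, the digits at place $m$ are $(d,d_2(Q))$, with $d$ between $1$ and $d_1(Q)$. They equal $(3,3)$ only if $d_1(Q)=d_2(Q)=3$.

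**Proposition 8.** *These data form a network, with a constant depending only on $p$.*

*Proof.* We have already proved (N1).

**(N2).** Fix a cube $R$ of level $s$, and count the beads $v=((Q,i,w),j)$ with $Q_v=R$. The point $y^j=y_R$ is known. There are two choices of direction, and by $(\ast)$ each determines $m$. Then $Q^+$ is the cube of level $m-1$ containing $R$. This leaves at most $256$ choices for $Q$, three for $i$ and, by (8), two for $k=|w|$. These choices determine the walk, and hence $j$.

With these data fixed, the dependence of $z^j$ on $w$ has the form
$$z^j=z_*+\theta\,\ell(Q)\,\zeta(w),$$
where $z_*$ and $\theta$ do not depend on $w$. Indeed, $\theta=1+j/J$ in the first case of (7), and $\theta=1+3j/J$ in the second. So distinct words give points that differ in some coordinate by at least $\ell(Q)2^{-k}>4^{-s}$. At most one word is therefore possible.

**(N3).** By (8) and (9), $|z^{j+1}-z^j|\le C4^{-s}$. The beads of $\omega^+$ have level $s$ or $s-1$. If $v$ is not bare, $Q_{\kappa v}$ is a subcube of $Q_v$ of level $s+1$.

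**(N4).** From one wire to the next, $m$ decreases by $1$ and $k$ increases by at most $1$. So $s\to-\infty$.

**(N5).** Two beads have the same colour exactly when their wires have a common iterated successor. Any two cubes lie in a common cube. So all trunks with a given word $w$ have one colour, which we denote by $[w]$. Distinct words give distinct colours, because successors of trunks keep their word. A wire of colour $[w]$ has word length at most $|w|$.

Suppliers are clearly bare. Now let $v$ have level $s$ and lie on a wire with $k\ge3$. Let $g$ be as in $(\ast)$, and let $t_r$ be the digit at place $r$ of the coordinate of $y^j$ in direction $\iota(v)$. The other coordinate has digit $0$ at places $s,s-1,\dots,g+1$, and digit $1$ at place $g$. By (7), the feeder $(Q_v,\iota(v),\emptyset)$ successively acquires the prefixes $t_s,\dots,t_{g+1}$, and then becomes a trunk. Hence
$$\chi(\kappa v)=[\,t_{g+1}\cdots t_s\,],\qquad s-g=\lfloor k/2\rfloor+\iota(v)-1.\tag{10}$$
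Since $\lfloor k/2\rfloor+1<k$, this colour differs from $\chi(v)$.

**(N6).** Let $v$ lie on $\omega$. Every $u\preceq v$ lies on a wire $\omega'\preceq\omega$, and by (8), $\ell_u^4$ is comparable to $\mu(\omega')$. By Lemma 7, it suffices to show that the beads $u\preceq v$ with $\chi(\kappa u)=\gamma$ involve boundedly many word lengths, with boundedly many such beads on each wire.

Bare beads have $k\le2$. By (9), their wires have at most $128$ beads.

For beads that are not bare, (10) forces $\gamma=[w]$ for a word $w$ with $\lfloor k/2\rfloor\in\{|w|,|w|-1\}$. This leaves four values of $k$. On a given wire, $w$ determines the leg, and it determines the moving coordinate modulo $4^{-g}$. That coordinate stays in a half-open interval of length $4^{1-m}\le16\cdot4^{-g}$. So there are at most $16$ such beads on the wire. ∎

### 4.4. Adding a cusp

Partition $(0,\infty)$ into half-open intervals $I$ as follows. Divide $[1,\infty)$ into unit intervals. For each integer $r\ge1$, divide $[4^{-r},4^{1-r})$ into intervals of length $4^{-2r}$. Then
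$$|I|\le\min\{(\inf I)^2,1\}.\tag{11}$$
For each $I$, add a bead $v_I$ with cube $Q_I=I\times[0,|I|)^3\in\mathcal Q$. Its successor is the bead of the next interval to the right. Its supplier is the first bead of the feeder $(Q_I,1,\emptyset)$. The new beads form one new colour $*$, and (N1)–(N5) clearly persist.

All digits of the second coordinate of $y_{Q_I}$ vanish. So every iterated successor of $(Q_I,1,\emptyset)$ is a feeder $(Q,1,w)$, in which $w$ is the base-$4$ address of $I$ within the first side of $Q$. Such a wire determines $I$. The suppliers of the $v_I$ therefore have pairwise different colours.

Since $|I|$ is nondecreasing from left to right, (N6) holds for the new beads. The sums in (N6) for the old beads are unchanged. So we still have a network.

## 5. Proofs of Theorems 2 and 3

Let $K\subset\mathbb R^5$ be the quasiminimal set that Proposition 5 associates with the network of Section 4.4, where $2/p<\varepsilon$.

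**Theorem 2(a) for $N=5$.** The components $V_{[w]}$ are pairwise distinct. Fix a word $w$ and a point $x\in\Sigma$. There are arbitrarily small cubes $Q\in\mathcal Q$ with $x\in\overline Q$. The core of the first bead of $(Q,0,w)$ lies in $V_{[w]}$, within distance $C\ell(Q)$ of $x$. So $x$ lies in the closure of every $V_{[w]}$, and hence in the boundary of each. The dimension bound is (6).

**Theorem 2(b) for $N=5$.** No sleeve has colour $*$, so $V_*\subset\bigcup_I\overline{D_{v_I}}$. On $\overline{D_{v_I}}$ we have $x_1\ge\frac12\inf I$ and $|(x_2,\dots,x_5)|\le C|I|$. The required inclusion follows from (11). These cores accumulate at $0$, so $0\in\partial V_*$.

**Higher dimensions.** Let $K'=K\times\mathbb R^{N-5}$. Its components are the products of those of $K$ with $\mathbb R^{N-5}$, so (a) and (b) persist. It remains to prove quasiminimality.

The set $K$ lies in countably many $C^1$ hypersurfaces. So $\mathcal H^{N-1}$ on $K'$ is the product of $\mathcal H^4$ on $K$ with Lebesgue measure. In particular, $K'$ is coral and has locally finite measure.

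Let $F$ be a topological competitor for $K'$. Each slice $F_\xi=\{x\in\mathbb R^5:(x,\xi)\in F\}$ is a topological competitor for $K$ in a large ball. Indeed, let $x,x'$ lie outside that ball and be connected off $F_\xi$. Then $(x,\xi)$ and $(x',\xi)$ are connected off $F$, hence off $K'$, and so $x$ and $x'$ are connected off $K$. By the coarea inequality [Fe, 2.10.25],
$$\mathcal H^{N-1}(K'\setminus F)=\int\mathcal H^4(K\setminus F_\xi)\,d\xi\le M\int^*\mathcal H^4(F_\xi\setminus K)\,d\xi\le C_NM\,\mathcal H^{N-1}(F\setminus K').$$
This completes the proof of Theorem 2. ∎

**Sharpness in Theorem 3.** Let $|w|=k\ge3$. By (8) and (9), the trunk $([0,1)^4,0,w)$ has at least $2^{k-1}$ beads, each of size at least $2^{-k-2}$. None of them is bare. For each such bead $v$, a fixed proportion of the sphere $\partial B_v^1$ therefore lies in $\partial V_{[w]}$.

These spheres are disjoint and lie in a ball $B(0,R_0)$ independent of $w$. Hence $\mathcal H^4(\partial V_{[w]}\cap B(0,R_0))\ge C^{-1}2^{-3k}$, and
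$$\sum_w\mathcal H^4\big(\partial V_{[w]}\cap B(0,R_0)\big)^{2/3}\ge C^{-1}\sum_{k\ge3}4^k\,2^{-2k}=\infty .$$
Together with Section 2.1, this proves Theorem 3. ∎

### Two further consequences

**Almgren quasiminimality [Al].** Let $K$ be as in Theorem 2. Let $f:\mathbb R^N\to\mathbb R^N$ be Lipschitz, with $W=\{f\ne\mathrm{id}\}$ bounded, and put $F=f(K)$. For each component $V$, the degree $\deg(f,V,\cdot)$ is locally constant off $F$ and equals $\mathbf 1_V$ outside a large ball. So $F$ is a topological competitor. Moreover,
$$K\cap W\subset(K\setminus F)\cup\big(K\cap f(K\cap W)\big),\qquad F\setminus K\subset f(K\cap W)\setminus K .$$
Therefore $\mathcal H^n(K\cap W)\le M\mathcal H^n(f(K\cap W))$, which is Almgren's condition.

**Finitely many phases.** Keep only the beads of the colours $[w]$ with $|w|\le k$. By (10), they form a network with the same constant. This gives partitions into finitely many phases, quasiminimal with one fixed $M$, in which arbitrarily many phases meet at the origin. For $N\ge5$, the lower density and John constants of the phases of a finite quasiminimal partition therefore cannot be chosen independently of the number of phases.
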